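# Equilibrium without Time Scale: Lévy Cores, Ballistic Tails and Border Peaks in a Multiwell Force Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the equilibrium of a variable subject to a weak restoring force and to dichotomous fluctuations whose correlations decay as $t^{-\beta}$, with $0<\beta<1$. For linear friction $\gamma$, Annunziato, Grigolini and Riccardi predicted a Lévy distribution and found numerically that it is truncated by two sharp peaks. We prove an explicit formula for the equilibrium density in a smooth force field with any finite number of wells. Its relative error is $O(\gamma^{\min(\beta,1-\beta)/(1+\beta)})$ uniformly on the whole support, including the barrier tops and the peaks. The populations of the wells are fixed by ballistic flight times. For linear friction the density is the Lévy density times an elementary function, and the exponent of the error is exact.

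## I. INTRODUCTION

Fluctuations with an infinite correlation time need not lead a dissipative system to canonical equilibrium, and one would like to know what takes its place. Annunziato, Grigolini and Riccardi [1] addressed this question for a variable with linear friction $\gamma$, driven by a velocity $\xi=\pm W$. An approximate master equation led them to the Lévy equilibrium of West and Seshadri [2]. Their simulations showed that this law fits the middle of the distribution, which ends at $\pm W/\gamma$ with two peaks. Their approximation does not produce the truncation or the peaks, and it makes the second moment diverge.

Parts of this picture have since been clarified. Farago and Smith [3] gave a numerical method for the steady state with non-exponential sojourn times. Bianucci and Mannella [4], in the work closest to ours, proved the asymptotic shape of the peaks as the border is approached at fixed friction, for general one-dimensional flows. For white Lévy noise in several wells, Imkeller and Pavlyukevich [5] proved convergence to a Markov chain on the wells. For free Lévy walks, the region beyond the Lévy center is described by a non-normalizable density produced by one long flight [6,7]. To our knowledge, no controlled expression for the whole equilibrium density is available, even for linear friction.

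Let us consider
$$\dot x=-Wf(\gamma x/W)+\xi(t).\tag{1}$$
The velocity $\xi$ keeps its value for independent times with density $\psi$. At each renewal it is set to $+W$ or $-W$ by a fair coin. The Langevin equation of Ref. [1] is the case $f(y)=y$, with
$$\psi(t)=(1+\beta)(\beta T)^{1+\beta}(\beta T+t)^{-2-\beta}.\tag{2}$$

We shall determine the equilibrium of Eq. (1) with a relative error that vanishes uniformly as $\gamma\to0$. In Section II we state the result and reduce its proof to a pointwise estimate on a trial density. In Section III we build this density and prove the estimate. In Section IV we derive the equilibrium. In Section V we return to linear friction and show that the error exponent is exact. Section VI contains concluding remarks.

## II. THE REGENERATION METHOD

### A. Assumptions and central result

We use the variable $y=\gamma x/W$ and the slow time $\gamma t$. Then $y$ moves to the right with speed $v_+=1-f$, or to the left with speed $v_-=1+f$. We call the motion between two renewals a *flight*.

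*Assumption (i).* The density $\psi$ is positive and continuously differentiable on $[0,\infty)$. For some $A>0$ and $\alpha=1+\beta\in(1,2)$, as $t\to\infty$,
$$\psi(t)=\alpha At^{-1-\alpha}+O(t^{-2-\alpha}),\qquad \psi'(t)=O(t^{-\alpha}).$$
We write $\Psi(t)=\int_t^\infty\psi$, and $T$ for the mean sojourn time. In Eq. (2), $A=(\beta T)^\alpha$.

*Assumption (ii).* The function $f$ is smooth on the closure of a bounded interval $I=(m_0,m_n)$, and $|f|<1$ in $I$. At the borders $f(m_0)=-1$, $f(m_n)=1$ and $f'>0$. All zeros of $f$ are simple.

The zeros therefore alternate, $c_1<m_1<\dots<m_{n-1}<c_n$. The $c_i$ are the well bottoms, with $\lambda_i=f'(c_i)>0$, and $m_1,\dots,m_{n-1}$ are the barrier tops. From now on $x$ and $y$ both denote rescaled positions.

The flight time from $x$ to $y$ is
$$\theta(x,y)=\Big|\int_x^y\frac{dz}{v_\sigma(z)}\Big|,\qquad \sigma=\operatorname{sgn}(y-x).$$
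It diverges logarithmically as $y$ approaches a border. For a vector $\pi$ of weights, put
$$N_\pm(y)=\sum_{i:\ \pm(y-c_i)>0}\pi_i\,\theta(c_i,y)^{-\alpha},\qquad N=N_+-N_-,$$
so that $N(m_0)=N(m_n)=0$. Let $\pi^*$ be the solution of
$$N(m_j)=0\quad(1\le j<n),\qquad \sum_i\pi_i=1.\tag{3}$$
This solution is unique and positive. Indeed, the equations $N(m_{j-1})=N(m_j)$ are the stationarity conditions of the Markov chain with the positive rates $|\theta(c_i,m_{j-1})^{-\alpha}-\theta(c_i,m_j)^{-\alpha}|$ from $i$ to $j\ne i$.

We need three small quantities,
$$\mu=\frac{A\gamma^{\beta}}{2T},\qquad a=\gamma^{\beta/(1+\beta)},\qquad \delta=a+\frac{\gamma}{a^2}.$$
Let $\ell_i$ be the Lévy density with characteristic function
$$\exp\Big[\mathrm i\zeta c_i-\frac{2\mu\,\Gamma(1-\alpha)\cos(\pi\alpha/2)}{\alpha\lambda_i}|\zeta|^\alpha\Big].\tag{4}$$
Its width is proportional to $a$, and its tail is $t_i(y)=\mu\lambda_i^{-1}|y-c_i|^{-1-\alpha}$. With the weights $\pi^*$, define
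$$\mathcal I(y)=\frac{\mu}{f(y)}\Big[\frac{N_+(y)}{v_+(y)}-\frac{N_-(y)}{v_-(y)}\Big],\qquad P(y)=\mathcal I(y)\prod_{i=1}^n\frac{\ell_i(y)}{t_i(y)}.\tag{5}$$
At the zeros of $f$, the function $P$ is defined by continuity.

**Central result.** *Under assumptions (i) and (ii), the process has a unique equilibrium density $p$ on $I$. There is a constant $C$, depending only on $f$ and $\psi$, such that for all sufficiently small $\gamma$*
$$\sup_{y\in I}\Big|\frac{p(y)}{P(y)}-1\Big|\le C\,\gamma^{\min(\beta,\,1-\beta)/(1+\beta)}.\tag{6}$$
*For $f(y)=y$ and the density (2), the left side is also bounded below by a positive multiple of the right side.*

Below, $X\lesssim Y$ and $X=O(Y)$ mean $|X|\le CY$, with $C$ independent of $\gamma$ and of the position. We write $X\asymp Y$ for a two-sided bound, and $\|\cdot\|$ for the $L^1$ norm. The right side of (6) is $\asymp\delta$.

### B. Exact equations

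Put $\psi_\gamma(u)=\gamma^{-1}\psi(u/\gamma)$. The positions at the renewals form a Markov chain with transition density
$$k(x,y)=\frac{\psi_\gamma(\theta(x,y))}{2v_\sigma(y)},\qquad \sigma=\operatorname{sgn}(y-x).$$
We write $Fk(y)=\int F(x)k(x,y)dx$.

For fixed $\gamma$, the density $k(x,y)$ is bounded below when $x\in I$ and $y$ is near $c_1$. This is Doeblin's condition. It implies that the chain has a unique invariant density $g$ and obeys the ergodic theorem from every initial point [8].

Define
$$J_\pm[F](y)=\int_{\pm(y-x)>0}F(x)\,\Psi(\theta(x,y)/\gamma)\,dx.$$
A stationary flight crosses $y$ rightward or leftward with probability $J_\pm[g]/2$. By stationarity these two probabilities are equal. A crossing spends the time $dy/v_\pm$ in $dy$, and the mean flight lasts $\gamma T$. The long-time occupation density, which is also the one-time density of the stationary process, is therefore
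$$p=\frac{J_+[g]}{\gamma Tv_+v_-}=\frac{J_-[g]}{\gamma Tv_+v_-}.\tag{7}$$

### C. A comparison identity

Let $\rho(y)$ be the distance from $y$ to the nearest border, and put
$$d=a+\min_i|y-c_i|,\qquad L=1+|\ln\rho|,\qquad s=\frac{\gamma^\alpha}{\rho\,(dL)^{1+\alpha}}.$$
We shall repeatedly use
$$\gamma^\alpha\asymp\gamma\mu,\qquad \mu\asymp a^\alpha,\qquad \mu d^{1-\alpha}\lesssim a,\qquad \gamma/d\le a.$$

Let $C_i=[c_i-a,c_i+a]$. For $x\in C_i$ we have $\theta(x,y)\lesssim(a+|y-c_i|)L(y)$ and $v_\sigma(y)\lesssim\rho(y)$. Moreover, $\psi_\gamma(u)\gtrsim\gamma^\alpha(\gamma+u)^{-1-\alpha}$. Hence, for a small constant $c>0$,
$$k(x,y)\ge s_i(y):=\frac{c\,\gamma^\alpha}{\rho\,[(a+|y-c_i|)L]^{1+\alpha}}\quad(x\in C_i),\qquad \sum_is_i\asymp s.$$

Following the splitting idea of Nummelin and of Athreya and Ney [9], we introduce the nonnegative kernel
$$k_*(x,y)=k(x,y)-\sum_i1_{C_i}(x)s_i(y).$$
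The probability of entering $C_1$ in one step is bounded below, so $k_*^2$ is a strict contraction of $L^1$. We may thus define
$$\Xi_i=\sum_{l\ge0}s_ik_*^l,\qquad \Xi=\sum_i\Xi_i.$$

For an integrable $F$, put $F(C_i)=\int_{C_i}F$ and $R[F]=Fk-F$. Iterating the identity $F=Fk_*+\sum_iF(C_i)s_i-R[F]$ gives, almost everywhere,
$$F=\sum_iF(C_i)\,\Xi_i-\sum_{l\ge0}R[F]\,k_*^l.\tag{8}$$
If $R[F]=O(\delta s)$ pointwise, positivity of $k_*$ makes the last sum $O(\delta\,\Xi)$. A pointwise bound on the residual thus yields a *relative* bound on the density. Related entrywise estimates are known for finite Markov chains [10].

## III. A TRIAL DENSITY AND ITS ERROR

In this section $\pi$ is any vector in a fixed bounded set, and all the functions we construct are linear in $\pi$. Fix a small $r>0$ such that the intervals $|y-c_i|\le4r$ and the two border intervals $\rho\le4r$ are disjoint and contain no barrier top. We call the set $\rho\ge r$ the *bulk*.

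### A. Cores and tails

The symmetric stable density is smooth and positive, and its expansion at infinity in the powers $|y|^{-1-l\alpha}$ can be differentiated term by term [11]. Therefore, with $X=|y-c_i|$ and $j\le3$,
$$\begin{gathered}\ell_i\asymp\mu(a+X)^{-1-\alpha},\qquad \ell_i^{(j)}\lesssim\mu(a+X)^{-1-\alpha-j},\qquad \int X\ell_i\,dy\asymp a,\\ (\ell_i-t_i)^{(j)}\lesssim\mu^2X^{-1-2\alpha-j}\quad(X\ge a).\end{gathered}\tag{9}$$

Put $\nu_\gamma(u)=\alpha A\gamma^\alpha u^{-1-\alpha}$. Assumption (i) gives
$$|\psi_\gamma-\nu_\gamma|\lesssim\nu_\gamma\min(1,\gamma/u),\qquad \int_0^\infty u^2|\psi_\gamma-\nu_\gamma|\,du\lesssim\gamma^2.\tag{10}$$
Let $k_\infty$ be the kernel $k$ with $\psi_\gamma$ replaced by $\nu_\gamma$.

The wells divide $I$ into $n+1$ intervals, each containing or ending at one point $m_j$. On each of them set
$$G(y)=\mu\,\frac{N(y)-N(m_j)}{f(y)}.$$
This function is smooth across the barrier tops. If $\pi\ge0$ it is nonnegative, because $N$ decreases on each interval. Differentiation gives
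$$\gamma T(fG)'=-S,\qquad S(y)=\sum_i\pi_ik_\infty(c_i,y).\tag{11}$$
Near $c_i$, the remainder $e_i=G-\pi_it_i$ satisfies $e_i^{(j)}\lesssim\mu|y-c_i|^{-\alpha-j}$ for $j\le2$. Near a border,
$$G\lesssim\mu L^{-\alpha},\qquad G^{(j)}\lesssim\mu\rho^{-j}L^{-1-\alpha}\quad(j=1,2).\tag{12}$$

Let $\chi$ be smooth, equal to $0$ on $[-1,1]$ and to $1$ outside $(-2,2)$. Define
$$q_0=\begin{cases}\pi_i\ell_i+\chi\big(\frac{y-c_i}{a}\big)e_i,&|y-c_i|\le2a,\\[2pt] G+\pi_i\big[1-\chi\big(\frac{y-c_i}{2r}\big)\big](\ell_i-t_i),&2a\le|y-c_i|\le4r,\\[2pt] G,&\text{elsewhere.}\end{cases}$$
On $I$, the difference $E=q_0-\sum_i\pi_i\ell_i$ satisfies
$$E^{(j)}\lesssim\mu d^{-\alpha-j}\quad(\rho\ge r/2,\ j\le2),\qquad \|E\|\lesssim a.\tag{13}$$

### B. The border layer

At a border one of the two speeds vanishes, and $q_0$ must be corrected. We need the renewal density $h=\sum_{l\ge1}\psi^{*l}$ and the bounds
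$$h'(t)\lesssim(1+t)^{-\alpha},\qquad Th(t)-1\lesssim(1+t)^{1-\alpha}.\tag{14}$$
These bounds are of a classical kind, and we include a proof.

Denote Laplace transforms by a tilde, and let $\kappa=\Psi-\psi$. The function
$$1+\tilde\kappa(\zeta)=(1+\zeta)(1-\tilde\psi)/\zeta$$
has no zero in $\operatorname{Re}\zeta\ge0$. By the Paley–Wiener theorem [12], its reciprocal is $1+\tilde\kappa_1$ with $\kappa_1\in L^1(0,\infty)$. The equation $\kappa_1=-\kappa-\kappa*\kappa_1$ shows that $\kappa_1$ is bounded. Differentiating the transform gives
$$t\kappa_1=-t\kappa-(t\kappa)*(2\kappa_1+\kappa_1*\kappa_1).$$
Suppose that $\kappa_1\lesssim(1+t)^{-b}$ for some $b\ge0$. Splitting the convolutions at their midpoints improves $b$ to $\min(\alpha,b+\alpha-1)$. After finitely many steps, $b=\alpha$. Finally, $\zeta\tilde h=(1+\zeta)\tilde\psi\,(1+\tilde\kappa_1)$ gives $h(\infty)=1/T$ and
$$h'=\psi+\psi'+\psi(0)\kappa_1+(\psi+\psi')*\kappa_1.$$
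This proves (14).

Near the right border we use the coordinate $z=\theta(m_n,y)\asymp\rho$, and write $\hat F(z)=v_-(y)F(y)$. Let $U_\gamma=\sum_{l\ge0}\psi_\gamma^{*l}$, the term $l=0$ being the unit mass at zero. Define $w_0$ by
$$\hat G+\hat w_0=\gamma T\,U_\gamma*\hat G'.\tag{15}$$
Since $\hat G(0)=0$, this means
$$\hat w_0=\gamma T\hat G'+\omega*\hat G',\qquad \omega(z)=Th(z/\gamma)-1.$$
By (14), $\omega\lesssim\mu z^{1-\alpha}$ and $\omega'\lesssim\mu z^{-\alpha}$. Write
$$\omega*\hat G'=\int_0^{z/2}\big[\omega(z-u)\hat G'(u)+\omega(u)\hat G'(z-u)\big]du.$$
By (12), this function and $z$ times its derivative are $O(\mu^2z^{1-\alpha})$.

We multiply $w_0$ by a fixed smooth cutoff, equal to $1$ for $\rho\le2r$ and to $0$ for $\rho\ge4r$. We add the analogous function at the left border, and call the sum $w$. Then
$$\rho|w|+\rho^2|w'|\lesssim\mu^2L^{-1-\alpha},\qquad \|w\|\lesssim\mu^2.\tag{16}$$
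Our trial density is $q_\pi=q_0+w$.

### C. The residual

We now prove that, everywhere in $I$,
$$R[q_\pi]=O(\delta s).\tag{17}$$
The two borders are treated in the same way, so we discuss only the right one.

Fix $y$. For a function $F$, let $Q_\sigma(u)$ be the value of $v_\sigma F$ at the starting point of the flight of sign $\sigma$ and duration $u$ that ends at $y$. It is zero if there is no such point in $I$. Changing variable from the starting point to $u$ gives $R=R_++R_-$, with
$$R_\sigma[F]=\frac1{2v_\sigma(y)}\int_0^\infty[Q_\sigma(u)-Q_\sigma(0)]\psi_\gamma(u)\,du.$$
Since $Q_\sigma'(0)=-\sigma v_\sigma(v_\sigma F)'$, we also have
$$\begin{gathered}R[F]=\gamma T(fF)'+D_+[F]+D_-[F],\\ D_\sigma[F]=\frac1{2v_\sigma(y)}\int_0^\infty[Q_\sigma(u)-Q_\sigma(0)-uQ_\sigma'(0)]\psi_\gamma(u)\,du.\end{gathered}\tag{18}$$
We write $D=D_++D_-$.

**Short and long flights.** Put $u_0=\eta\,d(y)L(y)$, where $\eta$ is a small constant, and call a flight *short* if $u\le u_0$.

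- If $y$ is in the bulk, short flights start within $2u_0\le\min(d/8,r/2)$ of $y$.
- If $y$ is within $r$ of the right border, short rightward flights start at points $x$ with $\rho(x)\le\min(2r,C\rho(y)^{1/2})$. This follows from $v_+\lesssim\rho$.
- For all other, *long*, flights, $k(x,y)\lesssim s(y)$ wherever $y$ lies. This follows from $v_\sigma\gtrsim\rho$.

The *long part* of $D_\sigma$ is $(2v_\sigma)^{-1}\int_{u_0}^\infty Q_\sigma\psi_\gamma\,du$. It is $O(s\|F\|)$.

The remaining *short part* has the integrand $Q_\sigma(u)1_{u\le u_0}-Q_\sigma(0)-uQ'_\sigma(0)$. Suppose that $u_0^j|Q_\sigma^{(j)}|\le M$ on $[0,u_0]$ for $j\le2$. This integrand is then $O(M\min(u^2/u_0^2,u/u_0))$, and therefore
$$\text{short part}=O(Mu_0s).\tag{19}$$

If $|y-c_i|\ge r$, then
$$\int_{\theta(x,y)>u_0}\ell_i(x)k(x,y)\,dx=k_\infty(c_i,y)+O(as).\tag{20}$$
Indeed, for $|x-c_i|\le r/2$ the flight is long, $k=k_\infty(1+O(\gamma))$, and $\partial_xk_\infty=O(s)$. The first moment of $\ell_i$ about $c_i$ is $O(a)$, and its mass outside this interval is $O(\mu)$.

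For $y$ in the bulk, (13), (19) and (20) give
$$D[E]=O(as),\qquad D[\ell_i]=k_\infty(c_i,y)+O(as)\quad\text{if }|y-c_i|\ge r.\tag{21}$$

**Bulk, away from the wells.** Suppose that $|y-c_i|\ge r$ for all $i$. Then $D[q_0]=S+O(as)$ by (21). By (9) and (11), $\gamma T(fq_0)'=-S+O(\gamma\mu^2)$. Hence $R[q_0]=O(as)$.

**Near a well.** Set $c_i=0$, drop the index from $\ell_i,t_i,\lambda_i$, and let $|y|\le r$. We compare $D[\ell]$ with its translation-invariant analogue:
$$\frac12\sum_\sigma\int_0^\infty[\ell(y-\sigma u)-\ell(y)+\sigma u\ell'(y)]\,\nu_\gamma(u)\,du=-\gamma T\lambda(y\ell)'.\tag{22}$$
This equality follows from (4) by Fourier transformation. We split its left side at $u_0$ in the same way as $D$.

Along short flights $v_\sigma=1+O(d)$, and the starting point is $y-\sigma u+O(d^2)$. By (9), the difference $Q_\sigma(u)/v_\sigma(y)-\ell(y-\sigma u)$ satisfies the hypothesis of (19) with $M\lesssim\mu d^{-\alpha}$. It thus contributes $O(as)$. By (10), replacing $\psi_\gamma$ with $\nu_\gamma$ in the short part costs
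$$O(\gamma^2\mu d^{-3-\alpha})=O(\gamma a^{-2}s).\tag{23}$$

In the long part, the same replacement costs $O(s\gamma/d)=O(as)$. The two long parts then differ by $\int\ell(x)\Delta(x)dx$, where
$$\Delta(x)=k_\infty(x,y)1_{\{x\in I,\ \theta(x,y)>u_0\}}-\tfrac12\nu_\gamma(|x-y|)1_{\{|x-y|>u_0\}}.$$
Near the origin, $\theta(x,y)=|x-y|[1+O(|x|+|y|)]$. Close to $y$, the two indicators therefore differ on a set of length $O(d^2)$, which contributes $O(s\mu d^{1-\alpha})=O(as)$. Everywhere else, $\Delta\lesssim(|x|+|y|)s$.

If $|y|\le2a$, it follows that $\int\ell\Delta=O(as)$.

If $|y|>2a$, the region $|x|>|y|/2$ contributes $O(as)$ for the same reason. On $|x|\le|y|/2$, the derivatives of the two terms of $\Delta$ are $O(s/d)$ and have ratio $1+O(d)$. Hence $\Delta'=O(s)$ there. This region carries the mass $1-O((a/|y|)^\alpha)$, and $\Delta(0)=O(|y|s)$. Thus $\int\ell\Delta=\Delta(0)+O(as)$.

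We add the terms (21), noting that the other wells contribute only $O(\gamma^\alpha)=O(as)$ when $|y|\le2a$. The result is
$$D[q_0]=-\pi_i\gamma T\lambda(y\ell)'+1_{\{|y|>2a\}}\Big[S-\frac{\pi_i}{2}\nu_\gamma(|y|)\Big]+O(\delta s).\tag{24}$$

The drift term cancels this expression. For $|y|\le2a$, the definition of $q_0$ gives
$$\gamma T(fq_0)'=\pi_i\gamma T\lambda(y\ell)'+O(as).$$
For $|y|>2a$ we have $q_0=G+\pi_i(\ell-t)$. We use (11), the identity $\gamma T\lambda(yt)'=-\nu_\gamma(|y|)/2$, and the bound
$$\gamma[(f-\lambda y)(\ell-t)]'\lesssim\gamma\mu^2d^{-2\alpha}\lesssim as.$$
These give
$$\gamma T(fq_0)'=\pi_i\gamma T\lambda(y\ell)'-S+\frac{\pi_i}{2}\nu_\gamma(|y|)+O(as).$$
Hence $R[q_0]=O(\delta s)$ throughout the bulk.

**Near the border.** Here $q_0=G$, so the drift term equals $-S$.

Along short rightward flights, $Q_+$ and its first two derivatives are $O(\mu\rho(y)^{1/2})$, by (12). The short part of $D_+[q_0]$ is thus $O(\mu\rho^{1/2}L^3s)=O(\mu s)$. Its long part is $S+O(as)$, by (13) and (20). Therefore
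$$R[q_0]=D_-[G]+O(as).$$
The remaining term is cancelled exactly by $w$, because of (15):
$$2v_-\big(D_-[G]+R_-[w]\big)=(\hat G+\hat w_0)*\psi_\gamma-(\hat G+\hat w_0)+\gamma T\hat G'=0.$$

**Other contributions of $w$.** We still have to bound $R_\pm[w]$ in the bulk and $R_+[w]$ near the right border. In these cases (16) gives
$$|Q_\sigma|+|Q'_\sigma|\lesssim\mu^2L(y)^{-1-\alpha}\quad\text{on }[0,u_0].$$
Also, $u_0\gtrsim1$ wherever $w\ne0$. Consequently
$$R_\sigma[w]\lesssim\frac{\gamma\mu^2}{\rho L^{1+\alpha}}+s\|w\|\lesssim\mu s.$$
This completes the proof of (17).

## IV. EQUILIBRIUM PROPERTIES

### A. Comparison with the invariant density

By construction $q_\pi(C_i)=\pi_iZ_i$, where $Z_i=\int_{C_i}\ell_i$ is positive and independent of $\gamma$. Equations (8) and (17) give
$$q_\pi=\sum_i\pi_iZ_i\,\Xi_i+O(\delta\,\Xi),\qquad g=\sum_ig(C_i)\,\Xi_i.\tag{25}$$
In particular, $q_\pi\asymp\Xi$ for every fixed positive $\pi$ and small $\gamma$. With the bounded weights $\pi_i^\gamma=g(C_i)/Z_i$, we obtain
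$$g=q_{\pi^\gamma}+O(\delta\,\Xi).\tag{26}$$

To identify these weights we evaluate the crossing probabilities. In the bulk,
$$\frac{J_\sigma[q_\pi]}{\gamma T}=v_\sigma q_0+2\mu N_\sigma1_{\{d>3a\}}+O(a\mu d^{-1-\alpha}).\tag{27}$$

To prove this, write $J_\sigma=\int_0^\infty Q_\sigma(u)\Psi(u/\gamma)du$. The weight $\Psi(u/\gamma)$ has integral $\gamma T$ and is $O(\gamma\mu u^{-\alpha})$. On $[0,u_0]$ we have $|Q_\sigma|+d|Q'_\sigma|\lesssim\mu d^{-1-\alpha}$. Short flights therefore give
$$\gamma T\,Q_\sigma(0)+O(\gamma\mu^2d^{-2\alpha}).$$
Since $w=O(\mu^2)$ in the bulk, this is the first term of (27), within the stated error.

For long flights the weight is $O(\gamma\mu d^{-\alpha})$. Their total contribution is within the error if $d\le3a$, and that of $E+w$ is always within it. Suppose that $d>3a$. For $|x-c_i|\le\eta d$,
$$\Psi(\theta(x,y)/\gamma)=2\gamma T\mu\,\theta(c_i,y)^{-\alpha}\Big[1+O\Big(\frac{|x-c_i|+\gamma}{d}\Big)\Big].$$
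The mass of $\ell_i$ outside this interval is $O(a/d)$. Integration against $\ell_i$ gives the second term of (27).

### B. Populations of the wells

At a barrier top $v_+=v_-=1$, and $J_+[g]=J_-[g]$. Since $\Xi\asymp q_{(1,\dots,1)}$, Eq. (27) gives $J_\pm[\Xi]\lesssim\gamma\mu$ there. Equations (26) and (27) then imply $N(m_j)=O(\delta)$ for the weights $\pi^\gamma$.

Integrating (26), and using (13) and (16), also gives $\sum_i\pi_i^\gamma=1+O(\delta)$. Thus $\pi^\gamma$ solves the nonsingular system (3), whose coefficients do not depend on $\gamma$, up to $O(\delta)$. Hence $\pi^\gamma=\pi^*+O(\delta)$. From (25),
$$g=[1+O(\delta)]\,q,\qquad q:=q_{\pi^*}.\tag{28}$$

### C. The equilibrium density

The operators $J_\pm$ are positive. By (7) and (28), it remains to compare $J_\pm[q]/(\gamma Tv_+v_-)$ with $P$.

For the weights $\pi^*$ we have $G=\mu N/f$, and direct algebra gives
$$\mathcal I=\frac{v_+G+2\mu N_+}{v_+v_-}=G+\mu\Big(\frac{N_+}{v_+}+\frac{N_-}{v_-}\Big).\tag{29}$$
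The last form shows that $\mathcal I$ is positive, including at the barrier tops.

Let $y$ be in the bulk, and let $c_i$ be the nearest well. Then $\mathcal I/t_i=\pi_i^*+O(|y-c_i|)$, while $\ell_j/t_j=1+O(\mu)$ for $j\ne i$. In particular, $P\asymp\mu d^{-1-\alpha}$.

If $d\le3a$, both $P$ and $J_+[q]/(\gamma Tv_+v_-)$ equal $\pi_i^*\ell_i[1+O(a)]$.

If $d>3a$, Eqs. (9), (27) and (29) show that both quantities equal
$$\mathcal I+\pi_i^*(\ell_i-t_i)+O(a\mu d^{-1-\alpha}).$$
Here we used $d\,|\ell_i-t_i|\lesssim\mu^2d^{-2\alpha}\lesssim a\mu d^{-1-\alpha}$.

Finally, let $y$ be within $r$ of the right border. We use $J_-$ and the renewal identity $U_\gamma*\Psi(\cdot/\gamma)=1$. Equation (15) gives, exactly,
$$J_-[q]=\gamma T\,\hat G'*U_\gamma*\Psi(\cdot/\gamma)=\gamma T\,v_-G.$$
Since $N_-=0$ here,
$$\frac{J_-[q]}{\gamma Tv_+v_-}=\frac G{v_+}=\mathcal I=P\,[1+O(\mu)].$$
The left border is treated in the same way with $J_+$. This proves (6).

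It follows that the basin $(m_{i-1},m_i)$ has probability $\pi_i^*+O(\delta)$. For two wells,
$$\frac{\pi_1^*}{\pi_2^*}=\left[\frac{\int_{c_1}^{m_1}dy/(1-f)}{\int_{m_1}^{c_2}dy/(1+f)}\right]^{1+\beta}.\tag{30}$$
No well becomes empty as $\gamma\to0$, whatever its depth. If $|f|\ll1$ between the wells, the flight times reduce to distances, and we recover the weights of the chain found in Ref. [5] for white Lévy noise.

## V. LINEAR FRICTION

### A. Departure from the Lévy distribution

For $f(y)=y$ there is one well, and $\theta(0,y)=-\ln(1-|y|)$. The central result becomes
$$p(y)=\ell(y)\,K(|y|)\,[1+O(\delta)],\qquad K(y)=\frac1{1-y}\left[\frac{y}{-\ln(1-y)}\right]^{1+\beta},\tag{31}$$
uniformly for $|y|<1$.

With $u=-\ln(1-y)$,
$$K=e^{(1-\alpha/2)u}\left[\frac{\sinh(u/2)}{u/2}\right]^\alpha,$$
which increases from $1$ to $\infty$. The Lévy law of Ref. [1] therefore has vanishing relative error precisely when $y\to0$. At any fixed nonzero fraction of the support it underestimates the density by the factor $K$, however weak the friction.

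Near the borders, (31) gives the peaks
$$p\simeq\frac{\mu}{\rho\,\ln^{1+\beta}(1/\rho)},$$
in agreement with the fixed-friction asymptotics of Ref. [4].

Equation (31) also gives the moments. For order $b>\alpha$, dominated convergence yields
$$\langle|y|^b\rangle\sim2\mu\int_0^\infty(1-e^{-u})^{b-1}u^{-\alpha}\,du .$$
For $b=2$ and the density (2), this equals $\Gamma(1-\beta)(\gamma\beta T)^\beta$. It is the weak-friction limit of the exact second moment of Ref. [1], which provides an independent check of the constants.

### B. The error exponent is exact

We show that $\|p-P\|\gtrsim\delta$ for the density (2). Since $\|P\|\lesssim1$, this proves the lower bound in the central result.

First, $K(y)=1+(1-\alpha/2)y+O(y^2)$ near zero. By (9),
$$\int_IP=1+\Big(1-\frac\alpha2\Big)\int|y|\,\ell\,dy+O(\mu).$$
As $p$ has unit mass and $\mu\ll a$, we obtain $\|p-P\|\gtrsim a$. This settles the case $\beta\le1/2$.

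Now let $\beta>1/2$, so that $\gamma/a^2\gg a$. All the errors in Section III C were $O(as)$, except (23). In that term, set $u=\gamma t$ and use dominated convergence. Uniformly on bounded sets of $y/a$,
$$R[q]=\tfrac12\gamma^2M_2\,\ell''(y)+o(\gamma^2a^{-3}),\qquad M_2=\int_0^\infty t^2\big[\psi(t)-\alpha At^{-1-\alpha}\big]dt.$$
For the density (2) the integrand is negative, so $M_2\ne0$.

Choose $\varphi(y)=\varphi_0(y/a)$, with $\varphi_0$ fixed, smooth and compactly supported, such that $\int\varphi\ell''\ne0$. Put
$$\Theta(x)=\frac1\gamma\Big[\int k(x,y)\varphi(y)\,dy-\varphi(x)\Big].$$
A flight sends $x$ to $\sigma+(x-\sigma)e^{-u}$. Subtracting the term linear in $u$, as in (18), and splitting at $u=a$ gives
$$\Theta=-Tx\varphi'+O(\mu a^{-\alpha})=O(1).$$
The same computation gives $\Theta'=O(1/a)$. Moreover,
$$\int g\,\Theta=0,\qquad \Big|\int q\,\Theta\Big|=\frac1\gamma\Big|\int R[q]\,\varphi\Big|\asymp\frac{\gamma}{a^2}.$$

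The density $p$ is obtained from $g$ by following a flight for a time $\gamma t$, where $t$ has density $\Psi/T$. Hence
$$\int(p-g)\Theta\lesssim\int_0^\infty\min(1,\gamma t/a)\,\Psi(t)\,dt\lesssim(\gamma/a)^{\beta}=a.$$
Also $\|q-P\|\lesssim a$, because both functions lie within $O(a)$ of $\ell$ in $L^1$. Therefore $|\int(P-p)\Theta|\asymp\gamma/a^2$. Since $\Theta$ is bounded, $\|p-P\|\gtrsim\gamma/a^2$, as required.

## VI. CONCLUDING REMARKS

The equilibrium proposed in Ref. [1] is correct in the core of the distribution. Outside the core, Eq. (29) separates two contributions of the same order. The term $G$ describes the slow return from a long flight that has ended. The other terms describe a long flight still in progress, and they produce the peaks. A white Lévy noise has instantaneous flights and so misses this second contribution. With several wells, the same long flights fix the populations through Eq. (3), which contains no Boltzmann factor.

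We have taken the Langevin equation (1) as the starting point, and have not justified its derivation from a Liouville equation with feedback. Our constants are not claimed to be uniform as $\beta$ approaches $0$ or $1$. For $\beta\ge1$ the core is expected to be Gaussian. A single long flight then no longer refreshes it at the relaxation rate, and the comparison of Section II C would have to be modified.
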